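\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Wf}{W^{\mathrm f}}
\newcommand{\Prob}{\mathrm{P}}

\begin{document}

\title{Typical and Average Hardness of the Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how the work needed by ``branch and cut'' to find the ground
state of a Gaussian spin glass grows with the number of spins $N=L^d$, for
$d\ge3$. With the best possible branching, the typical search tree has size
$e^{sN+o(N)}$ and the average has size $e^{\bar sN+o(N)}$, where
$0<s<\bar s$. On a diluted lattice the typical size can be polynomial while the
average is exponential. If subproblems may also be split and stored, the
typical work is $e^{\Theta(L^{d-1})}$, as for the transfer matrix. No
complexity assumption is used.
\end{abstract}

\section{Introduction}

Much of what is known about disordered magnets at zero temperature comes from
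computing the ground states of many random samples. The cost of the
computation changes from one sample to the next. It is therefore a random
variable, and we can ask of it the same questions as of a physical observable.
Does it have a thermodynamic limit? Is its average representative of a typical
sample?

We shall consider the standard Ising spin glass. There is a spin $S_i=\pm1$ at
each of the $N=L^d$ sites of a cube, with free or periodic boundary conditions,
and the energy is
\begin{equation}
E(S)=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j ,
\label{ham}
\end{equation}
where the nearest neighbor couplings are independent standard Gaussians. We
write $E_0$ for the ground state energy and $[\cdots]$ for the average over
samples. On a planar lattice $E_0$ is found in polynomial time by matching. In
three dimensions the problem is NP-hard~\cite{bar82}, and the usual exact method
is branch and cut~\cite{desimone}.

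NP-hardness concerns specially constructed couplings, and does not say what
happens for random ones. In his review, Young~\cite{young} asked how the average
and the median running time of branch and cut depend on size in three
dimensions. He suggested that rare, very hard samples might make the two grow
differently, as happens for correlations in random quantum
magnets~\cite{fisher}.

The evidence so far has been numerical. Palassini et al.~\cite{pljy} reached
$12^3$ spins and found an exponential increase with size, with running times
spread over three orders of magnitude. There are related studies for the Bethe
lattice~\cite{lphj} and for annealing algorithms~\cite{steiger}. On the rigorous
side, a worst case lower bound $e^{cL^2}$ follows from the exponential time
hypothesis (see Ref.~\cite{zk}), but recent preprints announce that this
hypothesis is false~\cite{eth}.

The closest theorems we know concern the traveling salesman problem on $n$
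random points. Frieze and Pegden~\cite{fp}, and Pegden and
Sevekari~\cite{ps}, showed that branch and bound needs
$e^{\Omega(n/\log^6n)}$ nodes. They used small patterns which fool the lower
bound and which occur by chance throughout the sample, and we borrow this idea.
Lower bounds for products of deterministic instances are in
Ref.~\cite{product}, and growth rates for an abstract model of branching in
Ref.~\cite{lbn}. These works do not give a limiting growth rate for a random
problem, or compare its average with its median.

Here we answer Young's question for the smallest possible search tree. For
every $d\ge3$ we prove:
\begin{enumerate}
\item The typical and the average size both grow exponentially with the volume,
with well defined rates, and the rate for the average is strictly larger
(Theorem~\ref{main}).
\item Just below the percolation threshold of a diluted lattice, the typical
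size is polynomial and the average exponential (Theorem~\ref{dilute}).
\item If the algorithm may also split subproblems and reuse their solutions, it
still needs $e^{cL^{d-1}}$ of them on a typical sample
(Theorem~\ref{transfer}). The transfer matrix attains this up to the value of
$c$.
\end{enumerate}
The results cover the linear and semidefinite bounds in common use. They are
statements about precisely defined families of algorithms, and we do not obtain
a faster algorithm.

\section{The Branch and Cut Method}

The method gets a lower bound on the energy by replacing the products $S_iS_j$
by numbers $x_{ij}$, which have to obey only some of the inequalities that the
products obey. We need just two properties of this replacement.

A {\em relaxation}\/ assigns to each finite set $V$ a nonempty compact set
$K(V)$ of symmetric matrices, with $x_{ii}=1$ and $|x_{ij}|\le1$, such that:
\begin{itemize}
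\item Spins can be copied, dropped and reversed. That is, if $x\in K(V)$,
$f:V'\to V$ is any map and $\sigma_i=\pm1$, then
$(\sigma_i\sigma_jx_{f(i)f(j)})\in K(V')$.
\item If $V$ and $V'$ are disjoint, any $x\in K(V)$ and $x'\in K(V')$ are the
diagonal blocks of some matrix in $K(V\cup V')$.
\end{itemize}
By the first property $K(V)$ contains all the matrices $(S_iS_j)$. The
relaxation is {\em inexact}\/ if, for some $V$, it also contains a point outside
their convex hull.

The main example imposes $x_{ij}+x_{jk}+x_{ik}\ge-1$ and the inequalities
obtained from it by reversing spins. This is equivalent to the ``cycle
inequalities'' of Ref.~\cite{desimone}, which solve the planar problem with no
branching at all~\cite{cycle}. One may add all valid inequalities on at most $k$
spins, or require $x$ to be positive semidefinite, or both. In each case the
second property holds with zero off-diagonal blocks.

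All these relaxations are inexact. Take an odd number $n>\max(k,3)$ of spins and
put $x_{ij}=-1/(n-1)$ for $i\ne j$. This matrix is positive semidefinite, and
any $n-1$ of the spins can have these correlations. However
$\sum_{ij}x_{ij}=0$, whereas $(\sum_iS_i)^2\ge1$. Each fixed level of the
Lasserre hierarchy is also an inexact relaxation~\cite{laurent}. From now on we
fix $d\ge3$ and any inexact relaxation. Constants may depend on both.

A {\em node}\/ $\nu$ is a nonempty set of configurations defined by equations
$S_iS_j=\pm1$. The equations join the sites into rigid {\em clusters}. On $\nu$
the energy is a function of one spin per cluster, and the {\em bound}\/ $B(\nu)$
is the minimum of this function with the products replaced by a matrix in $K$.
The definitions give three facts, which we use repeatedly.
\begin{enumerate}
\item[(B1)] If $\nu'\subset\nu$ then $B(\nu)\le B(\nu')$. If $\nu$ has a single
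cluster, $B(\nu)$ is its energy.
\item[(B2)] Changing the couplings by a total amount
$a=\sum|\Delta J_{ij}|$ changes $B(\nu)$ and $E_0$ by at most $a$.
\item[(B3)] Suppose the sites are divided into parts with no nonzero coupling
between different parts. Then $B(\nu)$ is at least the sum of the bounds for the
restrictions of $\nu$ to the parts. Equality holds if no cluster meets two
parts.
\end{enumerate}

A {\em search tree}\/ starts from the set of all configurations. At each
internal node it branches on a lattice bond, dividing the node into two nonempty
children according to the value of $S_iS_j$. The tree has {\em tolerance}\/
$\eta$ if every leaf has $B\ge E_0-\eta$. Let $W(\eta)$ be the least number of
leaves in such a tree, and put
\[
W=W(0),\qquad 1\le W\le2^{N-1}.
\]
Whatever its branching rule and heuristics, a run of branch and cut with this
relaxation has at least $W$ leaves.

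\begin{theorem}\label{main}
There are constants $0<s<\bar s\le\log2$, the same for free and periodic
boundary conditions, for which the following hold as $L\to\infty$.
\begin{enumerate}
\item[(a)] $N^{-1}\log W\to s$ in probability. For each $z>0$,
$\Prob(W>e^{(s+z)N})$ is exponentially small in $N$.
\item[(b)] $N^{-1}\log[W]\to\bar s$.
\item[(c)] There are $C,z_0>0$ such that, for each $0<z\le z_0$ and all large
$L$,
\[
\Prob\bigl(W\ge e^{(s+z)N}\bigr)\ge\tfrac14\,e^{-Cz^2N}.
\]
\end{enumerate}
\end{theorem}

Taking $z<\bar s-s$ in (a), we see that almost all of the average comes from an
exponentially small fraction of the samples.

Before the proof we remove the dependence on boundary conditions. To {\em
restrict}\/ a tree to a node, intersect each of its nodes with that node and
discard the branchings which no longer divide anything. By (B1) the bounds can
only increase. Let $\Wf$ refer to free boundaries, and let $a$ be the sum of
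$|J_{ij}|$ over the bonds which wrap around the sample. Then
\begin{equation}
\Wf(2a)\le2^{2dL^{d-1}}W .
\label{bc}
\end{equation}
To see this, branch on a spanning tree of the surface of the cube, and under
each resulting node place the restriction of the best periodic tree. It no
longer branches on wrapping bonds, and (B2) gives the tolerance.

We shall also use the elementary estimate, for any $m$ couplings,
\begin{equation}
\Prob\Bigl(\sum|J_{ij}|\ge a\Bigr)\le2^m e^{-a^2/2m}.
\label{tail}
\end{equation}

\section{The Typical Sample}

We first find a pattern of couplings on which the relaxation fails. It uses the
familiar crossbar layout of a complete graph~\cite{choi}. Let $\Gamma$ be an
$n\times n\times2$ block of sites, divided into the $n$ connected {\em chains}
\[
\Gamma_a=\{(a,u,1):1\le u\le n\}\cup\{(u,a,2):1\le u\le n\}.
\]
A bond {\em meets}\/ $\Gamma$ if it has an end there. We call it {\em loose}\/
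if it meets $\Gamma$ and does not lie inside one chain.

\begin{lemma}\label{block}
For some $n$ there are ``ideal'' couplings on the bonds meeting $\Gamma$, zero
on those which leave it, with the following properties.
\begin{enumerate}
\item[(i)] Each chain is aligned in every ground state of the block.
\item[(ii)] With the spins outside fixed, every loose bond takes both values of
$S_iS_j$ among the ground states.
\item[(iii)] The node which aligns each chain, and imposes nothing else, has
bound $E_\Gamma-g$, where $E_\Gamma$ is the ground state energy and $g>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n$ and a point $x$ of the relaxation outside the convex hull of the
matrices $(S_aS_b)$. This hull has full dimension in the off-diagonal
coordinates, so $x$ violates an inequality
$-\sum_{a<b}G_{ab}x_{ab}\ge E_*$ which defines a facet. No product $S_aS_b$ is
constant on the vertices of that facet. Otherwise the inequality would be
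$\pm x_{ab}\le1$, which $x$ satisfies.

For $a<b$ put $G_{ab}$ on the bond from $(a,b,1)$ to $(a,b,2)$, which joins
$\Gamma_a$ to $\Gamma_b$. Put a coupling larger than $\sum|G_{ab}|$ on every
bond inside a chain, and zero elsewhere. Then (i) holds, and the chains act as
$n$ spins with couplings $G_{ab}$. This gives (iii), and gives (ii) for bonds
inside $\Gamma$. For bonds leaving $\Gamma$, reverse the whole block.\qed
\end{proof}

The block has at most $2^n$ ground states. If one is chosen uniformly, a given
equation on a loose bond holds with probability at most
\[
1-2^{-n}=:e^{-2\gamma}.
\]
Translates of $\Gamma$ are {\em separated}\/ if they are disjoint and no bond
joins two of them. A leaf of a tree {\em opens}\/ a block if the path to it
branches on a loose bond of that block.

\begin{lemma}\label{release}
Suppose the couplings are ideal on $M$ separated blocks, and a leaf $\nu$ opens
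$r$ of them. Let $\nu'\subset\nu$ be a node in which each block lies in a single
cluster and is in a ground state. Then $B(\nu)\le B(\nu')-(M-r)g$.
\end{lemma}

\begin{proof}
Form $\nu''$ from $\nu'$ by freeing the unopened blocks, keeping only the
alignment of their chains. The equations which define $\nu$ still hold, so
$\nu''\subset\nu$. By (B3), freeing a block lowers the bound by at least $g$.
Now apply (B1).\qed
\end{proof}

Call a translate of $\Gamma$ a {\em trap}\/ if the couplings on the bonds
meeting it differ from the ideal ones by at most $g/16$ in total.

\begin{lemma}\label{lower}
On any subgraph of the lattice which contains $M$ separated traps and the bonds
meeting them, $W(gM/4)\ge e^{\gamma M}$.
\end{lemma}

\begin{proof}
Make the traps ideal. By (B2) the tree now has tolerance $3gM/8$. Fix a ground
state of the other spins, and choose independent uniform ground states for the
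blocks. The result is a ground state of the whole system. By
Lemma~\ref{release}, the leaf containing it opens more than $M/2$ blocks. A
given leaf of this kind imposes an equation on a loose bond of each opened
block, so it contains the random state with probability at most $e^{-\gamma M}$.
Hence there are at least $e^{\gamma M}$ leaves.\qed
\end{proof}

Separated translates are traps independently, each with the same positive
probability. So there is a $\rho>0$ such that a sample has at least $\rho N$
separated traps, except with exponentially small probability. Define
\begin{equation}
s(y)=\liminf_{L\to\infty}N^{-1}\bigl[\log\Wf(yN)\bigr],\qquad
s=\lim_{y\downarrow0}s(y).
\label{sdef}
\end{equation}
The function $s(y)$ is non-increasing, and Lemma~\ref{lower} gives
$s\ge\gamma\rho>0$.

A positive tolerance $yN$ lets us cut the sample into independent pieces. The
difficulty is to pass to zero tolerance, and for this we need to know that there
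are few low lying states. The next lemma is in the spirit of the isolation
arguments of smoothed analysis~\cite{bv}. Configurations are counted up to
overall reversal.

\begin{lemma}\label{few}
Given $\xi,\kappa>0$ there is a $u>0$ with the following property. On any
connected graph with $t$ sites and Gaussian couplings, the probability that more
than $e^{\xi t}$ configurations have energy at most $E_0+ut$ is at most
$e^{-\kappa t}$.
\end{lemma}

\begin{proof}
Describe a configuration by the signs $S_iS_j$ on a spanning tree. Choose
$\alpha>0$ so that $\sum_{j\le\alpha t}\binom tj\le e^{\xi t}$ for all $t$, and
let $f=\lfloor\alpha t\rfloor+1$. If there are more than $e^{\xi t}$ low states,
the Sauer--Shelah lemma~\cite{sauer} gives a set $F$ of $f$ tree bonds on which
they take all $2^f$ sign patterns.

Fix $F$ and the couplings outside it. Suppose that two vectors $J,J'$ of
couplings on $F$ both have this property. Using a low state for $J$ whose signs
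on $F$ are those of $J'-J$, we find
\[
E_0(J')\le E_0(J)+ut-\|J'-J\|_1 .
\]
Adding the same inequality with $J$ and $J'$ exchanged gives
$\|J'-J\|_1\le ut$. All such vectors therefore lie in one $\ell_1$ ball, of
volume $(2ut)^f/f!$. The Gaussian density is less than $2^{-f}$, so for
$eu<\alpha$ the ball has probability at most $(eu/\alpha)^{\alpha t}$. There are
at most $2^t$ choices of $F$, and we take $u$ small.\qed
\end{proof}

We can now build a good tree. Fix $y>0$, and pack the sample with a regular
array of cubes $Q$ of side $\ell$. Let $W_Q=\Wf(y\ell^d)$ be the size for the
cube $Q$ on its own. Let $P_t$ consist of the first $t$ sites in lexicographic
order, and let $Z_t$ count the configurations of $P_t$ with energy at most
$E_0(P_t)+2yN$.

Let $a_t$ be the sum of $|J_{ij}|$ over the bonds which lie neither inside $P_t$
nor inside a cube disjoint from $P_t$. For large $L$ there are at most
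$2dN/\ell$ such bonds. If $\ell$ is large enough, Eq.~(\ref{tail}) shows that
$2a_t\le yN$ for every $t$, except with probability $Ne^{-N}$. When this holds,
we claim that
\begin{equation}
W\le2\sum_{t=1}^N Z_t\prod_{Q\cap P_t=\emptyset}W_Q .
\label{upper}
\end{equation}

Fix the spins one at a time, each by branching on a bond to an earlier site.
Stop at the first $t$ for which the energy on $P_t$ exceeds $E_0(P_t)+2yN$.
There are at most $2Z_{t-1}$ such nodes at stage $t$. Below each, apply in turn
the best trees for the cubes disjoint from $P_t$. By (B2) and (B3) the resulting
leaves have
\[
B\ge E_0(P_t)+2yN+\sum_{Q\cap P_t=\emptyset}\bigl(E_0(Q)-y\ell^d\bigr)-a_t
\ge E_0+yN-2a_t\ge E_0 .
\]
At most $Z_N$ paths never stop, and each ends in a single cluster. This proves
Eq.~(\ref{upper}).

\medskip\noindent{\it Proof of Theorem~\ref{main}(a).}
Take $u$ from Lemma~\ref{few} with $\xi=s/2$ and $\kappa=1$, and put $A=2/u$.
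Choose $y_0>0$ with $s(y_0)\ge s/2$, and let $0<y\le y_0$. Use the lemma for
$t\ge AyN$, and $Z_t\le2^t$ for smaller $t$. Except with exponentially small
probability,
\[
\log Z_t\le t\,s(y)+AyN\qquad\mbox{for all }t .
\]
Given $\zeta>0$, choose a large $\ell$ with
$[\log W_Q]\le(s(y)+\zeta)\ell^d$. The variables $\log W_Q$ are independent and
bounded. By Hoeffding's inequality, again with exponentially rare exceptions,
\[
\sum_{Q\cap P_t=\emptyset}\log W_Q\le(N-t)s(y)+2\zeta N
\qquad\mbox{for all }t .
\]
Equation~(\ref{upper}) then gives
\begin{equation}
\log W\le\bigl(s(y)+Ay+2\zeta\bigr)N+\log2N .
\label{upper2}
\end{equation}
Taking $y$ and $\zeta$ small proves the statement about the upper tail. On the
other hand, Eqs.~(\ref{bc}) and~(\ref{tail}) give
$\liminf N^{-1}[\log W]\ge s(y)$ for every $y>0$, so this lower limit is at
least $s$. Since $N^{-1}\log W$ is bounded, it converges to $s$ in
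probability.\qed

\medskip
Equation~(\ref{upper2}) also shows that $s(y)\ge s-Ay$, so a small tolerance
saves at most a proportional amount of work. The variable $N^{-1}\log\Wf(yN)$ is
at most $s+o(1)$ in probability, and its mean is at least $s-Ay-o(1)$. Markov's
inequality therefore gives, for $0<y\le y_0$,
\begin{equation}
\Prob\bigl(\log\Wf(yN)\ge(s-3Ay)N\bigr)\ge\tfrac23-o(1).
\label{linear}
\end{equation}
This will be needed in the next section.

\section{The Average over Samples}

The existence of a growth rate for the average follows from the same tree.

\medskip\noindent{\it Proof of Theorem~\ref{main}(b).}
Define $\bar s(y)=\liminf N^{-1}\log[\Wf(yN)]$ and
$\bar s=\lim_{y\downarrow0}\bar s(y)$. By Eq.~(\ref{tail}), the event $2a>yN$ in
Eq.~(\ref{bc}) has probability at most $e^{-N}$ for large $L$. Since
$\Wf\le2^N$, it contributes $o(1)$ to the average. Hence
$\liminf N^{-1}\log[W]\ge\bar s$.

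For the other direction, fix $\xi>0$, take $u$ from Lemma~\ref{few} with
$\kappa=1/\xi$, and let $2y\le u\xi$. Then $Z_t\le e^{\xi N}$ for all $t$, except
with probability $Ne^{-N}$. This is trivial for $t\le\xi N$, and the lemma
covers larger $t$. Averaging Eq.~(\ref{upper}), we get
\[
[W]\le2Ne^{\xi N}[W_Q]^{N/\ell^d}+2N(2/e)^N .
\]
A suitable large $\ell$ makes the rate of the right side at most
$\bar s+2\xi$.\qed

\medskip
It remains to show that the average is larger than the typical value. The idea
is to increase slightly the density of regions filled with traps. The cost in
probability is of second order in the increase, while the gain in $\log W$ is of
first order.

The gain is not obvious, since the best tree for the new sample may be quite
unlike the old one. We shall show that any tree for the new sample can be turned
into a tree for a {\em larger}\/ ordinary sample, whose cost is known from
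Eq.~(\ref{linear}).

\medskip\noindent{\it Proof of Theorem~\ref{main}(c).}
Fix
\[
0<\lambda<\min\bigl(1,\ \gamma/\log2,\ g/4d\bigr).
\]
Pack the sample with cubic {\em cells}\/ of side $\ell$. A site of a cell is
{\em inner}\/ if it is not on the surface of the cell, and a bond is inner if it
meets an inner site. Mark $m$ separated blocks among the inner sites, where $m$
is of order $\ell^d$.

A cell is {\em empty}\/ if its inner couplings are within $\varepsilon m$, in
total, of zero. It is {\em full}\/ if they are within $\varepsilon m$ of the
pattern which is ideal on the marked blocks and zero elsewhere. Choose $\ell$
large and $\varepsilon$ small so that these events are disjoint,
$7\varepsilon\le y_0$, and
\begin{equation}
42A\varepsilon+\frac{2d\ell^{d-1}\log2}{m}<\frac{\lambda s}2 .
\label{choice}
\end{equation}
Let $p_0,p_1>0$ be the probabilities of empty and full cells.

Start with an ordinary sample $J$, and let $0<\delta\le1$. Independently, with
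probability $\delta$, {\em convert}\/ each empty cell by drawing its inner
couplings afresh, conditioned to be full. Call the result $J'$. The $k$
converted cells contain $M=km$ marked blocks, and
\[
M/N\to\mu=\delta p_0m/\ell^d\qquad\mbox{in probability.}
\]
In the next two steps all boundaries are free. Let $J^0$ be $J$ with the inner
couplings of the converted cells set to zero. Let $J^1$ be $J^0$ with the $M$
blocks made ideal. Superscripts on $B$ and $E_0$ will indicate the couplings.

\smallskip\noindent{\it Step 1: removing the blocks.}
Take a best tree for $J'$ with tolerance $\varepsilon M$, and let $W'$ be its
number of leaves. For $J^1$ it has tolerance $3\varepsilon M$. Call a leaf {\em
deep}\/ if it opens more than $M/2$ of the blocks.

We begin a new tree by branching on a spanning tree of the surface of every
converted cell. This produces at most $2^{2d\ell^{d-1}k}$ nodes. Consider one of
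them, $\tau$. Form $\tau_\omega\subset\tau$ by freezing the inner spins of each
converted cell relative to one of its surface spins. The blocks are frozen in
ground states $\omega$, and the other inner spins are made parallel to that
surface spin.

If the ground states are independent and uniform, a given deep leaf meets
$\tau_\omega$ with probability at most $e^{-\gamma M}$. We can therefore choose
$\omega$ so that at most $e^{-\gamma M}W'$ deep leaves meet it.

The restriction of the old tree to $\tau_\omega$ never branches on an inner bond
of a converted cell. Apply the same branchings to $\tau$. Each old leaf $\nu$
which meets $\tau_\omega$ gives one new leaf $\hat\nu$, and $\hat\nu$ imposes the
same equations as $\nu\cap\tau_\omega$ on the sites which were not frozen. The
frozen sites have no couplings in $J^0$. So, if $\nu$ opens $r$ blocks,
Lemma~\ref{release} gives
\begin{align*}
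B^0(\hat\nu)&=B^0(\nu\cap\tau_\omega)=B^1(\nu\cap\tau_\omega)-ME_\Gamma\\
&\ge B^1(\nu)+(M-r)g-ME_\Gamma\ \ge\ E_0^0-3\varepsilon M+(M-r)g .
\end{align*}
Returning to $J$ by (B2), we have a tree whose leaves satisfy
\begin{equation}
B(\hat\nu)\ge E_0-5\varepsilon M+(M-r)g .
\label{surplus}
\end{equation}
Thus the deep leaves are few, and the others have a surplus of at least $gM/2$.

\smallskip\noindent{\it Step 2: enlarging the sample.}
Put the sample $J$ in the corner of a cube with $N_+=(1+\lambda\mu+o(1))N$
sites, and give the new bonds independent Gaussian couplings. The new sites form
a connected set $D$, met by at most $d|D|$ bonds. Let $b$ be the sum of
$|J_{ij}|$ over those bonds, and $a$ the sum over the ones joining $D$ to the
old cube. By the choice of $\lambda$, with probability tending to one,
\[
2b\le gM/2,\qquad 2a\le\varepsilon M,\qquad 2^{|D|}\le e^{\gamma M}.
\]

A leaf which is not deep needs no more branching, since its surplus covers the
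loss $2b$ in (B2). Below a deep leaf, branch on a spanning tree of $D$. This
multiplies the number of such leaves by at most $2^{|D|}$, and by (B2) and (B3)
it adds at most $2a$ to the tolerance. For the large cube we conclude that
\begin{equation}
\Wf_+(6\varepsilon M)\le2^{2d\ell^{d-1}k}
\bigl(W'+2^{|D|}e^{-\gamma M}W'\bigr)\le2^{2d\ell^{d-1}k+1}\,W' .
\label{compare}
\end{equation}

\smallskip\noindent{\it Step 3: the probability.}
The large cube is an ordinary sample. Apply Eq.~(\ref{linear}) to it with
$y=7\varepsilon\mu$, noting that $6\varepsilon M\le yN_+$ with probability
tending to one. Combine this with Eq.~(\ref{compare}), and use Eq.~(\ref{bc}) to
restore the original boundary conditions. With probability at least
$\frac23-o(1)$,
\[
N^{-1}\log W(J')\ge(1+\lambda\mu)(s-21A\varepsilon\mu)
-\frac{2d\ell^{d-1}\log2}{m}\,\mu-o(1).
\]
Put $z=\lambda s\mu/2$, which is proportional to $\delta$. Since
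$\lambda\mu\le1$, Eq.~(\ref{choice}) shows that $W(J')\ge e^{(s+z)N}$ with
probability at least $\frac12$ for large $L$.

The density $R$ of the law of $J'$, relative to that of $J$, is a product over
cells. Each factor is $1-\delta$ for an empty cell, $1+\delta p_0/p_1$ for a
full one, and $1$ otherwise. Therefore
\[
[R^2]\le\bigl(1+\delta^2(p_0+p_0^2/p_1)\bigr)^{N/\ell^d}\le e^{Cz^2N},
\]
with $C$ independent of $\delta$. The Cauchy--Schwarz inequality now gives
$\frac14\le[R^2]\,\Prob(W\ge e^{(s+z)N})$, which is (c).

Finally, (c) implies $\bar s\ge s+z-Cz^2$, and this exceeds $s$ for small $z$.
The proof of Theorem~\ref{main} is complete.\qed

\section{The Diluted Spin Glass}

Dilution makes the contrast between typical and average behavior much sharper.
Keep each bond independently with probability $p$, and let $p_c$ be the
percolation threshold. It is natural to solve the connected components one at a
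time, so let $W_{\rm sep}$ be the sum of $W$ over the components.

\begin{theorem}\label{dilute}
There is a $p_*<p_c$ with the following property. For each $p_*<p<p_c$ there are
$c,C>0$ such that $\Prob(W_{\rm sep}\le N^C)\to1$, while
$[W_{\rm sep}]\ge e^{cN}$ for all large $L$.
\end{theorem}

We use two standard facts about bond percolation on $\mathbb Z^d$. For $p<p_c$
the number of sites connected to the origin has an exponential
tail~\cite{grimmett}. For $p>p_c$ the origin is in an infinite component with
probability at least $p-p_c$~\cite{dct}.

\begin{proof}
By the first fact, all components have $O(\log N)$ sites with probability
tending to one. This gives the polynomial bound.

For the average, let $\delta$ be small and $p_c-\delta<p<p_c$. Consider a second
distribution, in which all bonds between surface sites are present and the other
bonds are present with probability $p_c+\delta$. Choose of order $N$ separated
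blocks away from the surface. By the second fact, each has probability at least
$\delta$ of having a neighbor joined to the surface by bonds which do not meet
the block. Independently, with probability bounded below, all the bonds meeting
the block are present and it is a trap.

The number $M$ of such traps therefore has mean at least $2c_1\delta N$, where
$c_1>0$ does not depend on $\delta$. Since $M\le N$, we have $M\ge c_1\delta N$
with probability at least $c_1\delta$. These traps all lie in one component, so
on this event Lemma~\ref{lower} gives $W_{\rm sep}\ge e^{\gamma c_1\delta N}$.

The density $R$ of the second distribution relative to the first satisfies
\[
[R^2]\le p^{-O(L^{d-1})}\Bigl(1+\frac{4\delta^2}{p(1-p)}\Bigr)^{dN}
\le e^{C_1\delta^2N+O(L^{d-1})}.
\]
By Cauchy--Schwarz,
\[
[W_{\rm sep}]\ge(c_1\delta)^2
\exp\bigl((\gamma c_1\delta-C_1\delta^2)N-O(L^{d-1})\bigr).
\]
Fix a small $\delta<\gamma c_1/C_1$ and put $p_*=p_c-\delta$.\qed
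\end{proof}

\section{The Transfer Matrix}

We return to the undiluted lattice. The transfer matrix finds $E_0$ with work
exponential in the cross section $L^{d-1}$, so for large $L$ it beats every
search tree. It does so by discarding finished parts of the sample and storing
subproblems. Could an algorithm which combines these devices with branch and cut
do much better on random samples?

Define a {\em subproblem}\/ to be a nonempty set $F$ of bonds, together with a
node $\nu$ on the sites which they meet. Its energy $E_F$ is the part of
Eq.~(\ref{ham}) coming from $F$. A {\em derivation}\/ is a finite list of
subproblems, each with a numerical label justified in one of three ways.
\begin{itemize}
\item {\em Bounding.} The label is at most the bound $B$ for the subproblem.
\item {\em Branching.} The node is divided by the value of $S_iS_j$, for any two
sites of $F$. The label is at most the smaller label of the two children.
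\item {\em Splitting.} The set $F$ is divided into $F_1$ and $F_2$, with at most
one cluster meeting both. The label is at most the sum of their labels, each
part being given the restriction of $\nu$.
\end{itemize}
The last two rules refer to earlier entries, which may be reused freely. By
induction, each label is a lower bound for $E_F$ on $\nu$. The list ends with
the whole problem, labeled $E_0$. Let $W_*$ be the least number of distinct
subproblems in a derivation.

\begin{theorem}\label{transfer}
There are $c,C>0$ such that, except with probability exponentially small in $N$,
\[
e^{cL^{d-1}}\le W_*\le e^{CL^{d-1}} .
\]
\end{theorem}

\begin{proof}
The upper bound is the transfer matrix, and holds for every sample. At stage
$t$, keep the bonds not inside $P_t$, and fix the relative signs of the sites of
$P_t$ which they meet. There are at most $2L^{d-1}$ such sites. Branch on the
next spin, and split off its bonds to $P_t$. This uses $O(N4^{L^{d-1}})$
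subproblems.

For the lower bound we use bottleneck counting~\cite{haken}. We may assume that
there are $M\ge\rho N$ separated traps and that $\sum|J_{ij}|\le dN$. Fix
$0<q<\frac12$ with $8qd<g\rho/4$. Let $S$ be obtained from a ground state by
reversing each spin independently with probability $q$. The excess energy
$X=E(S)-E_0$ has mean at most $4qdN$, so $X<gM/4$ with probability at least
$\frac12$.

For a subproblem, let $U$ be the set of its sites which form clusters by
themselves, and let $M_U$ count the traps contained in $U$. Walk backwards
through the derivation from the whole problem. At a branching go to the child
containing $S$, and at a splitting go to the part with the larger $M_U$. Three
statements hold throughout the walk.
\begin{enumerate}
\item[(i)] The restriction of $S$ lies in $\nu$.
\item[(ii)] The label is at least $E_F(S)-X$.
\item[(iii)] Two sites of $F$ which are joined by a lattice path using no bond
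of $F$ are in the same cluster.
\end{enumerate}
All three hold at the start and are preserved by branching. Consider a splitting
at which we keep $F_1$. Statement (i) is clear, and (ii) survives because the
label of $F_2$ is at most $E_{F_2}(S)$. For (iii), take a path which avoids
$F_1$ and joins two of its sites. If it also avoids $F_2$, we are done.
Otherwise, follow it from either end until it first reaches a bond of $F_2$.
This shows that the clusters of both ends meet $F_2$ as well as $F_1$, so they
coincide.

The lattice stays connected when one site is removed. A site of $F$ with a bond
outside $F$ is therefore joined, outside $F$, to another site of $F$. By (iii)
it is not in $U$. So every bond meeting $U$ belongs to $F$, and every neighbor
of $U$ outside $U$ lies in a cluster of at least two sites.

Suppose $X<gM/4$. The walk cannot end by bounding while $M_U>M/2$. To see this,
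align the chains of the $M_U$ traps and freeze all the other spins as in $S$.
Then (B1)--(B3) give
\[
B\le E_F(S)-gM_U+2\cdot\frac g{16}M_U<E_F(S)-X ,
\]
which would contradict (ii). The walk thus reaches a first subproblem with
$M_U\le M/2$.

A branching lowers $M_U$ by at most two. At a splitting, every trap in $U$
passes to one of the two parts, except possibly one containing the shared
cluster. So, for large $L$, this first subproblem has $M_U\ge M/5$. Both $U$ and
its complement then contain at least $\rho N/5$ sites.

Join each site of $U$ to each site of the complement by changing one coordinate
at a time. No bond is used by more than $L^{d+1}$ of these paths. It follows
that $U$ has at least $2c_2L^{d-1}$ neighbors, for a constant $c_2>0$. Since
these lie in clusters of at least two sites, $\nu$ determines at least
$c_2L^{d-1}$ spins from the others.

A given subproblem of this kind therefore satisfies (i) with probability at most
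$(1-q)^{c_2L^{d-1}}$. The walk reaches one with probability at least $\frac12$,
so there are at least $\frac12(1-q)^{-c_2L^{d-1}}$ of them.\qed
\end{proof}

\section{Conclusions}

For the Gaussian spin glass in three or more dimensions we have found:
\begin{enumerate}
\item The logarithm of the smallest branch and cut tree is extensive and
self-averaging. A stronger relaxation can change the growth rate, but cannot
make it vanish unless the relaxation is exact.
\item The average is dominated by exponentially rare samples, and exceeds the
median by a factor exponential in the volume. With dilution, the median can be
polynomial while the average remains exponential.
\item Splitting and storing subproblems reduces the typical exponent from the
volume to the cross section, and no further.
\end{enumerate}

Several matters are left open.
\begin{enumerate}
\item The explicit lower bounds which our proofs give for $s$ and $\bar s-s$ are
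extremely small, and say little about sizes that can be reached in practice. The
true values are unknown.
\item Lemma~\ref{few} needs continuous couplings, so the $\pm J$ distribution
requires a different argument.
\item The traps are local, and the proofs make no use of a spin glass phase. We
have not covered relaxations whose strength grows with $L$, or rules which
discard a configuration because a local change would improve it. Whether some
other algorithm solves typical three-dimensional samples in time $e^{o(L^2)}$
remains an open question.
\end{enumerate}

\end{document}
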